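\documentclass{amsart}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\ov}{\overline}
\newcommand{\rI}{r\text{-}I}
\newcommand{\lI}{\ell\text{-}I}
\newcommand{\rInd}{r\text{-}\mathrm{Ind}}
\newcommand{\lInd}{\ell\text{-}\mathrm{Ind}}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\medskip\noindent{\it Proof}\ }
\newcommand{\rmk}{\medskip\noindent{\it Remark}\ }

\begin{document}

\title[Finite index and conjugation]{A short proof of the equivalence between finite Jones index and conjugation for Hilbert $C^*$--bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Kajiwara, Pinzari and Watatani proved that a nondegenerate right Hilbert bimodule over arbitrary $C^*$--algebras has a conjugate exactly when it carries a left inner product of finite index. We give a short, self-contained proof of this theorem. It includes the $W^*$--version for bimodules of finite numerical index, and the formulas which express inner products and index elements through the solutions of the conjugate equations.

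Both implications come from one equation, $(x^*\otimes I)\ov R=Jx$, between an arrow $\ov R$ and an antilinear map $J$. The arrow is found first, as a weak cluster point of a bounded net, and the index theory is read off from it. The proof needs neither a Pimsner--Popa lower bound, nor compactness of the actions, nor operator space theory.

\section*{Introduction}

Conjugation in a tensor $C^*$--category is expressed by two arrows $R$ and $\ov R$ subject to the conjugate equations. Longo and Roberts \cite{LR} based on these equations a theory of dimension which reflects the Jones index of subfactors \cite{J}.

On the side of $C^*$--algebras, an index was introduced by Watatani \cite{W} for conditional expectations, and by Kajiwara and Watatani \cite{KW} for finitely generated bimodules over unital algebras. Izumi \cite{I} treated nonunital inclusions by passing to second duals.

The two theories were identified by Kajiwara, Pinzari and Watatani \cite{KPW}. Their main theorem says that a nondegenerate right Hilbert bimodule ${}_AX_B$ has a conjugate if and only if some left inner product makes it a bi-Hilbertian bimodule of finite index. If only the numerical index is finite, a conjugate still exists in an enveloping $W^*$--category. These are Theorems 4.4 and 4.14 of the 2003 arXiv version of \cite{KPW}, whose numbering we follow. The result is now a standard tool for actions of tensor categories on $C^*$--algebras, see e.g.\ \cite{HM}. We prove it again in Theorems 3.3 and 3.4.

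We know of two earlier proofs in this generality. The original one begins by constructing a map $F:\K(X)\to A$ from the left inner product. It shows that $F$ is positive and bounded and satisfies a Pimsner--Popa inequality, and then identifies $X\otimes\ov X$ with $\K(X)$ \cite[2.4, 2.6, 2.7, 2.11, 2.13]{KPW}. This identification supplies the Cauchy estimates that produce $\ov R$. The converse goes through five lemmas \cite[4.7, 4.10--4.13]{KPW}, proves that both actions are by compact operators, and returns to the index by \cite[Theorem 2.22]{KPW}.

The second proof is due to Clare, Crisp and Higson \cite{CCH}. It is part of their theory of local adjunctions, and relies on Blecher's descriptions \cite{B} of interior tensor products and of compact operators as Haagerup tensor products. In their formulation compactness of the two actions replaces the condition on the index elements, so a further step is needed to reach the statement of \cite{KPW}.

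Our proof runs in the opposite order to the original one. We regard a vector $x\in X$ as an arrow, and say that an arrow $\ov R$ from $A$ to $X\otimes Y$ {\it implements} a map $J:X\to Y$ if
$$(x^*\otimes I_Y)\ov R=Jx,\qquad x\in X.$$
The theorem follows from three facts.

The first is that $X$ has finite right numerical index if and only if $x\mapsto\ov x$ is implemented by an arrow of the $W^*$--category (Prop.\ 2.5). The existence of that arrow costs one Cauchy--Schwarz inequality and weak compactness of a ball. Then $F$ is just $T\mapsto\ov R^*(T\otimes I)\ov R$, and the index element is $\ov R^*\ov R$.

The second is that an intertwiner $\ov R$ is adjointable if and only if it implements a map and $\ov R^*\ov R$ is a multiplier (Lemma 2.6).

The third is that the conjugate equations hold if and only if the two implemented maps are inverse to each other (Lemma 3.2).

Each fact is an equivalence, so the same work gives both directions. Beyond the elementary theory of $C^*$--algebras and Hilbert modules we use only weak compactness and Dini's theorem. No result of \cite{KPW} is assumed.

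Several ingredients are old. For Hilbert spaces, the description of conjugates by invertible antilinear maps is classical \cite{Wo}, \cite{LR}; antilinear arrows in more general categories are studied in \cite{PR}. The vectors $\sum u\otimes\ov u$ and the formula for the left inner product come from \cite{KPW}, and the two mutually inverse maps attached to a solution occur in Lemma 4.11 there. The use of Dini's theorem on the quasi-state space is taken from \cite[Theorem 2.8]{I} and \cite[Theorem 2.22]{KPW}. What we add is that the displayed equation can be solved before any index theory is developed, and that it then replaces that theory in both implications.

In Section 4 we deduce the compactness criterion of \cite{KPW} and the conditions of \cite{CCH}. Section 5 contains two examples.

\section*{1. Weak arrows and generalized bases}

This section fixes the setting, which is that of \cite{KPW}. The $C^*$--algebras are arbitrary, inner products need not be full, and actions need not be faithful. For Hilbert modules and their interior tensor products we refer to \cite[Chapters 1, 2 and 4]{L}. We write $\LL$ and $\K$ for adjointable and compact operators, and $\theta_{x,x'}(z)=x(x'|z)_B$.

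An {\it object} $X={}_AX_B$ is a right Hilbert $B$--module with a $^*$--homomorphism $\phi:A\to\LL(X)$ such that $AX$ is total in $X$. We often write $a$ for $\phi(a)$. The object ${}_BB_B$ is denoted by $\iota_B$. As usual, $\iota_A\otimes X=X=X\otimes\iota_B$ and $\LL(\iota_B)=M(B)$.

Let $H_B$ be the space of the universal representation of $B$, on which $B\subset M(B)\subset B''$ act. For an object ${}_AX_B$ form the Hilbert space $H(X)=X\otimes_BH_B$. Thus $H(\iota_B)=H_B$, and $H(X\otimes Z)=X\otimes_BH(Z)$ for any object ${}_BZ_C$. The map $T\mapsto T\otimes1$ embeds $\LL(X,X')$ isometrically in the bounded operators from $H(X)$ to $H(X')$, and preserves products and adjoints. We treat it as an inclusion.

\stm{1.1 Definition} A {\it weak arrow} from ${}_AX_B$ to ${}_AX'_B$ is an element of the weak operator closure of $\LL(X,X')$, or equivalently of $\K(X,X')$. It is an {\it intertwiner} if it commutes with the left actions of $A$. The adjointable intertwiners are the arrows of the 2-$C^*$--category $\mathcal H$, and the weak intertwiners are those of the 2-$W^*$--category $\mathcal H^w$.

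\medskip
In \cite{KPW} a multiple of $H_B$ is used, which gives the same categories. We recall how arrows are tensored. The $^*$--functor $T\mapsto T\otimes I_Z$ extends normally to weak arrows. Indeed, the representation of $B$ on $H(Z)$ is contained in a multiple of $H_B$, so $T\otimes I_Z$ is a restriction of a multiple of $T$. For an intertwiner $S:Z\to Z'$, the operator $I_X\otimes S$ sends $x\otimes\eta$ to $x\otimes S\eta$, where $\eta\in H(Z)$. In the proof of the assertions about $\mathcal H$, only adjointable arrows will be tensored.

A vector $x\in X$ is identified with the adjointable arrow $b\mapsto xb$ from $\iota_B$ to $X$. This is isometric, so $X$ is a norm closed space of operators from $H_B$ to $H(X)$. The vectors $Tx$ and $xb$, for $T$ adjointable and $b\in B$, become operator products, and
\begin{equation}
x^*x'=(x|x')_B,\qquad xx'^*=\theta_{x,x'}.\tag{1.1}
\end{equation}
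The operator $x\otimes I_Z$ is $\eta\mapsto x\otimes\eta$. Hence, for $z\in Z$ and an intertwiner $S:Z\to Z'$,
\begin{equation}
(x\otimes I_Z)z=x\otimes z,\qquad (I_X\otimes S)(x\otimes I_Z)=(x\otimes I_{Z'})S.\tag{1.2}
\end{equation}
The ranges of the operators $x\otimes I_Z$ are total in $H(X\otimes Z)$. Equivalently, the operators $x^*\otimes I_Z$ separate the points of that space.

\stm{1.2 Definition} A {\it generalized basis} of $X$ is a net $(u_\mu)$ of finite families in $X$ such that the operators $e_\mu=\sum_{u\in u_\mu}\theta_{u,u}$ increase, are bounded by $I$, and satisfy $e_\mu x\to x$ for every $x\in X$.

\medskip
In that case $(e_\mu)$ is an approximate unit of $\K(X)$. Moreover $e_\mu\otimes I_Z\to I$ pointwise in norm, both on $X\otimes Z$ and on $H(X\otimes Z)$, as one sees on simple tensors. The next lemma is the usual construction of an approximate unit \cite[1.7.2]{Di}, as in \cite[Prop.\ 1.9]{KPW}.

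\stm{1.3 Lemma} {\sl Every Hilbert module has a generalized basis.}

\pf For a subset $\mu\subset X$ with $n\geq1$ elements put $h=n\sum_{x\in\mu}\theta_{x,x}$ and $u_\mu=(n^{1/2}(I+h)^{-1/2}x)_{x\in\mu}$. Then $I-e_\mu=(I+h)^{-1}$ is positive and decreases as $\mu$ grows. For $x\in\mu$ we have $\theta_{x,x}\leq h/n$, so $\|x-e_\mu x\|^2\leq\|h(I+h)^{-2}\|/n\leq1/n$. \qed

\section*{2. Finite index and antilinear maps}

We recall the definition of finite index and translate it into a property of a single arrow.

\subsection*{2.1 Bi-Hilbertian bimodules and their indices}\

\stm{2.1 Definition} A bimodule ${}_AX_B$ is {\it bi-Hilbertian} if it is both a right Hilbert $B$--module and a left Hilbert $A$--module, the two norms are equivalent, and
$$(ax|x')_B=(x|a^*x')_B,\qquad {}_A(xb|x')={}_A(x|x'b^*).$$
Its {\it contragredient} ${}_B\ov X_A$ is the complex conjugate space with
$$b\ov x=\ov{xb^*},\quad \ov xa=\ov{a^*x},\quad(\ov x|\ov{x'})_A={}_A(x|x'),\quad{}_B(\ov x|\ov{x'})=(x|x')_B.$$

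The bimodule $\ov X$ is again bi-Hilbertian, with contragredient $X$. In any left Hilbert $A$--module $AX$ is total. Since the norms are equivalent, $X$ with its right inner product is an object in the sense of Section 1, and so is $\ov X$. The symbols $\theta$, $\K$ and $\otimes$ will always refer to right inner products.

\stm{2.2 Definition} A bi-Hilbertian bimodule $X$ has {\it finite right numerical index} if there is $\lambda\geq0$ such that
\begin{equation}
\Big\|\sum_i{}_A(x_i|x_i)\Big\|\leq\lambda\Big\|\sum_i\theta_{x_i,x_i}\Big\|\tag{2.1}
\end{equation}
for all finite families $(x_i)$ in $X$. The least such $\lambda$ is $\rI[X]$.

We shall see in Prop.\ 2.5 that there is then a bounded linear map $F:\K(X)\to A$, evidently unique, with $F(\theta_{x,x'})={}_A(x|x')$. Let $F'':\K(X)''\to A''$ be its normal extension. The {\it right index element} is $\rInd[X]=F''(I)$. By normality it is the weak limit of $F(e_\mu)=\sum_{u\in u_\mu}{}_A(u|u)$, for any generalized basis. One says that $X$ has {\it finite right index} if, in addition to (2.1), $\rInd[X]\in M(A)$.

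The left-handed notions are the right-handed ones for $\ov X$; thus $\lI[X]=\rI[\ov X]$ and $\lInd[X]=\rInd[\ov X]$. {\it Finite (numerical) index} means finite right and left (numerical) index.

\subsection*{2.2 Arrows implementing an antilinear map}\

\stm{2.3 Definition} Let ${}_AX_B$ and ${}_BY_A$ be objects. A weak arrow $S:\iota_A\to X\otimes Y$ {\it implements} a map $J:X\to Y$ if
\begin{equation}
(x^*\otimes I_Y)S=Jx,\qquad x\in X.\tag{2.2}
\end{equation}

Both sides are operators from $H_A$ to $H(Y)$. So $S$ implements some map precisely when the left hand side is a vector of $Y$ for every $x$.

\stm{2.4 Lemma} {\sl Let $S$ implement $J$. Then $J$ is antilinear, $\|Jx\|\leq\|S\|\|x\|$, $J(xb)=b^*Jx$, and
\begin{equation}
\begin{gathered}
S^*(x\otimes y)=(Jx|y)_A,\qquad(\theta_{x,x'}\otimes I)S=x\otimes Jx',\\
S^*(\theta_{x,x'}\otimes I)S=(Jx|Jx')_A.
\end{gathered}\tag{2.3}
\end{equation}
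The arrow $S$ is determined by $J$. It is an intertwiner if and only if $J(ax)=(Jx)a^*$ for all $a\in A$ and $x\in X$.}

\pf The first three properties are visible in (2.2). By (1.1) and (1.2), $S^*(x\otimes y)=S^*(x\otimes I)y=(Jx)^*y$ and $(xx'^*\otimes I)S=(x\otimes I)Jx'$. These are the first two formulas of (2.3), and together they give the third. Finally,
$$J(ax)-(Jx)a^*=(x^*\otimes I)(a^*S-Sa^*).$$
The last two assertions follow because the operators $x^*\otimes I$ separate points. \qed

\stm{2.5 Proposition} {\sl A bi-Hilbertian bimodule $X$ has finite right numerical index if and only if the map $x\mapsto\ov x$ is implemented by a weak arrow $\ov R:\iota_A\to X\otimes\ov X$. In that case $\ov R$ is an intertwiner, the map $F$ of Def.\ 2.2 exists, and
$$F(T)=\ov R^*(T\otimes I)\ov R,\qquad\rInd[X]=\ov R^*\ov R,\qquad\rI[X]=\|\ov R\|^2.$$
For every generalized basis, $\sum_{u\in u_\mu}u\otimes\ov u$ converges strongly to $\ov R$.}

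\pf Assume (2.1) and choose a generalized basis. The vector $\xi_\mu=\sum_{u\in u_\mu}u\otimes\ov u$ is the product of the row of operators $(u\otimes I)_u$ and the column $(\ov u)_u$. Therefore
$$\|\xi_\mu\|^2\leq\|e_\mu\otimes I\|\,\Big\|\sum_{u\in u_\mu}{}_A(u|u)\Big\|\leq\lambda.$$
Let $\ov R$ be a cluster point of $(\xi_\mu)$ in the weak operator topology. It is a weak arrow with $\|\ov R\|^2\leq\lambda$. For $x\in X$,
$$(x^*\otimes I)\xi_\mu=\sum_{u\in u_\mu}(x|u)_B\,\ov u=\ov{e_\mu x}\longrightarrow\ov x$$
in norm. Hence $(x^*\otimes I)\ov R=\ov x$.

Conversely, let $\ov R$ implement $x\mapsto\ov x$. It is an intertwiner by Lemma 2.4. The map $T\mapsto\ov R^*(T\otimes I)\ov R$ on $\K(X)$ has norm at most $\|\ov R\|^2$, and by (2.3) it sends $\theta_{x,x'}$ to ${}_A(x|x')$. So it takes values in $A$, it is the map $F$, and (2.1) holds with $\lambda=\|\ov R\|^2$. Since $\ov R$ is unique, the first paragraph shows that this constant is the least one. For any generalized basis, $e_\mu\otimes I\to I$ strongly, and therefore
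$$\xi_\mu=(e_\mu\otimes I)\ov R\longrightarrow\ov R,\qquad F(e_\mu)=\ov R^*(e_\mu\otimes I)\ov R\longrightarrow\ov R^*\ov R$$
strongly. \qed

\rmk Three equivalent forms of condition (2.1) are listed in \cite[Prop.\ 2.7]{KPW}, and the proof above works with any of them. Its first half needs only that $\sum_{u\in u_\mu}{}_A(u|u)$ be bounded for one generalized basis, and its second half gives a bounded positive $F$.

\subsection*{2.3 On the condition $S^*S\in M(A)$}\

\medskip
We next decide which of these arrows belong to $\mathcal H$.

\stm{2.6 Lemma} {\sl A weak intertwiner $S:\iota_A\to X\otimes Y$ is adjointable if and only if it implements a map and $S^*S\in M(A)$.}

\pf Let $S$ be adjointable. Then $S^*S\in\LL(\iota_A)=M(A)$. For $a\in A$ the arrow $a^*S=Sa^*$ is a vector of $X\otimes Y$, so
$$((ax)^*\otimes I)S=(x^*\otimes I)Sa^*\in Y.$$
Since $AX$ is total in $X$ and $Y$ is norm closed, $S$ implements a map.

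Conversely, suppose that $S$ implements a map and $S^*S\in M(A)$. Fix $a\in A$ and a generalized basis of $X$. By (2.3) the elements
$$d_\mu=a^*S^*Sa-a^*S^*(e_\mu\otimes I)Sa$$
lie in $A$. They decrease strongly to $0$ on $H_A$. Hence the continuous functions $\omega\mapsto\omega(d_\mu)$ decrease pointwise to $0$ on the weak$^*$ compact set of positive functionals on $A$ of norm at most one. By Dini's theorem they converge uniformly, that is, $\|d_\mu\|\to0$. As $(I-e_\mu)^2\leq I-e_\mu$,
$$\|Sa-(e_\mu\otimes I)Sa\|^2\leq\|d_\mu\|\longrightarrow0.$$
By (2.3), $(e_\mu\otimes I)Sa$ is a vector of $X\otimes Y$, and hence so is $Sa$. Again by (2.3), $S^*\zeta\in A$ for all $\zeta\in X\otimes Y$. The maps $a\mapsto Sa$ and $\zeta\mapsto S^*\zeta$ between the Hilbert modules $A$ and $X\otimes Y$ are adjoint to each other, since $(Sa)^*\zeta=a^*(S^*\zeta)$. The first of them induces $S$ on $H_A$, so $S$ is adjointable. \qed

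\section*{3. On the conjugate equations and finite index}

\subsection*{3.1 Conjugates and inverse maps}\

\stm{3.1 Definition} An object ${}_BY_A$ is a {\it conjugate} of ${}_AX_B$ in $\mathcal H$ (respectively $\mathcal H^w$) if there are adjointable (respectively weak) intertwiners $R:\iota_B\to Y\otimes X$ and $\ov R:\iota_A\to X\otimes Y$ which solve the {\it conjugate equations}
$$(\ov R^*\otimes I_X)(I_X\otimes R)=I_X,\qquad(R^*\otimes I_Y)(I_Y\otimes\ov R)=I_Y.$$

\stm{3.2 Lemma} {\sl Let $\ov R:\iota_A\to X\otimes Y$ and $R:\iota_B\to Y\otimes X$ be weak intertwiners implementing $J:X\to Y$ and $J':Y\to X$. They solve the conjugate equations if and only if $J'J=\mathrm{id}_X$ and $JJ'=\mathrm{id}_Y$.}

\pf For $x\in X$, use (1.2), then the adjoint of (2.2) for $\ov R$, and then (2.2) for $R$:
\begin{align*}
(\ov R^*\otimes I_X)(I_X\otimes R)\,x&=(\ov R^*\otimes I_X)(x\otimes I_Y\otimes I_X)R\\
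&=((Jx)^*\otimes I_X)R=J'Jx.
\end{align*}
The ranges of the operators $x$ are total in $H(X)$, so the first equation is equivalent to $J'J=\mathrm{id}_X$. For the second, exchange $X$ and $Y$. \qed

\subsection*{3.2 From finite index to a conjugate}\

\stm{3.3 Theorem} {\sl Let ${}_AX_B$ be a bi-Hilbertian bimodule of finite numerical index.
\begin{enumerate}
\item $\ov X$ is a conjugate of $X$ in $\mathcal H^w$. A solution of the conjugate equations is given by the strong limits
$$\ov R=\lim_\mu\sum_{u\in u_\mu}u\otimes\ov u,\qquad R=\lim_\nu\sum_{v\in v_\nu}\ov v\otimes v,$$
where $(u_\mu)$ and $(\ov{v_\nu})$ are generalized bases of $X$ and $\ov X$. The limits do not depend on the bases, and
\begin{gather*}
\ov R^*(x\otimes\ov{x'})=\ov R^*(\theta_{x,x'}\otimes I_{\ov X})\ov R={}_A(x|x'),\\
R^*(\ov x\otimes x')=R^*(\theta_{\ov x,\ov{x'}}\otimes I_X)R=(x|x')_B,\\
\ov R^*\ov R=\rInd[X],\qquad R^*R=\lInd[X],\\
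\|\ov R\|^2=\rI[X],\qquad\|R\|^2=\lI[X].
\end{gather*}
\item $R$ and $\ov R$ are adjointable if and only if $X$ has finite index. In that case $\ov X$ is a conjugate of $X$ in $\mathcal H$.
\end{enumerate}}

\pf We noted after Def.\ 2.1 that $X$ and $\ov X$ are objects. Prop.\ 2.5, applied to each of them, gives weak intertwiners $\ov R$ and $R$ implementing $x\mapsto\ov x$ and $\ov x\mapsto x$. These maps are inverse to each other, so the conjugate equations hold by Lemma 3.2. The remaining assertions of (1) are contained in Lemma 2.4 and Prop.\ 2.5. Since $\ov R^*\ov R$ and $R^*R$ are the index elements, (2) is Lemma 2.6. \qed

\subsection*{3.3 From a conjugate to finite index}\

\stm{3.4 Theorem} {\sl Let ${}_AX_B$ be an object, and let $(Y,R,\ov R)$ solve the conjugate equations in $\mathcal H$. Then
\begin{equation}
{}_A(x|x')=\ov R^*(\theta_{x,x'}\otimes I_Y)\ov R,\qquad{}_B(y|y')=R^*(\theta_{y,y'}\otimes I_X)R\tag{3.1}
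\end{equation}
are left inner products, with values in $A$ and $B$, which make $X$ and $Y$ bi-Hilbertian bimodules of finite index. There is a bimodule isomorphism $V:\ov X\to Y$ preserving both inner products, under which $(R,\ov R)$ becomes the solution of Theorem 3.3. In particular,
$$\ov R^*(x\otimes V\ov{x'})={}_A(x|x'),\qquad R^*(V\ov x\otimes x')=(x|x')_B.$$}

\pf By Lemma 2.6, $\ov R$ and $R$ implement maps $J:X\to Y$ and $J':Y\to X$. By Lemma 3.2, $J'=J^{-1}$. By Lemma 2.4 both maps are bounded and antilinear, and
$$J(ax)=(Jx)a^*,\qquad J(xb)=b^*Jx,\qquad{}_A(x|x')=(Jx|Jx')_A.$$
Thus the form (3.1) on $X$ is the inner product of $Y$, transported along the bijection $J$. It therefore makes $X$ a left Hilbert $A$--module, and
$${}_A(xb|x')=(b^*Jx|Jx')_A=(Jx|bJx')_A={}_A(x|x'b^*).$$
Its norm $\|Jx\|$ is equivalent to $\|x\|$, since $J$ and $J^{-1}$ are bounded. So $X$ is bi-Hilbertian. By symmetry so is $Y$, with ${}_B(y|y')=(J^{-1}y|J^{-1}y')_B$. The same formulas say that $V\ov x=Jx$ defines a bimodule isomorphism preserving both inner products.

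Identify $Y$ with $\ov X$ through $V$. Then $\ov R$ implements $x\mapsto\ov x$ and $R$ implements $\ov x\mapsto x$. By Prop.\ 2.5, $X$ has finite numerical index, with index elements $\ov R^*\ov R\in M(A)$ and $R^*R\in M(B)$. Hence $X$ and $\ov X$ have finite index. An arrow is determined by the map it implements, so $(R,\ov R)$ is the solution of Theorem 3.3. \qed

\medskip
This completes the proof of the theorem of Kajiwara, Pinzari and Watatani. The two constructions are inverse to each other, and (3.1) does not change on $X$ when a solution is transported along a unitary intertwiner $Y\to Y'$. So we also have the following statement, which contains \cite[Cor.\ 4.15]{KPW}.

\stm{3.5 Corollary} {\sl For an object $X$, formula (3.1) gives a bijection from the unitary equivalence classes of solutions $(Y,R,\ov R)$ in $\mathcal H$ onto the left inner products making $X$ bi-Hilbertian of finite index. Under it, $\|R\|\|\ov R\|=(\rI[X])^{1/2}(\lI[X])^{1/2}$.}

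\section*{4. Compactness of the left action}

Compactness of the actions played no part above. It is a quick consequence of equation (2.2), and we recover in this way \cite[Theorem 2.22]{KPW}.

\stm{4.1 Corollary} {\sl For a bi-Hilbertian bimodule $X$ of finite right numerical index, the following are equivalent.
\begin{enumerate}
\item $\rInd[X]\in M(A)$.
\item The net $\sum_{u\in u_\mu}{}_A(u|u)$ converges strictly in $M(A)$ for some, or for every, generalized basis.
\item $\phi(A)\subset\K(X)$.
\end{enumerate}}

\pf Let $\ov R$ be as in Prop.\ 2.5, and let $a\in A$. Either of (2) and (3) makes $F(e_\mu)a=F(e_\mu\phi(a))$ converge in norm. The limit $(\rInd[X])a$ then lies in $A$. As the index element is selfadjoint, (1) follows.

Assume (1). By Lemma 2.6, $\ov Ra$ is a vector of $X\otimes\ov X$. For any generalized basis put $T_\mu=(I-e_\mu)\phi(a)$. Then
$$\zeta_\mu:=(T_\mu\otimes I)\ov R=((I-e_\mu)\otimes I)\ov Ra\longrightarrow0$$
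in norm. Multiplying by $\ov R^*$ gives (2). By (2.2), $\ov{T_\mu^*x}=(x^*\otimes I)\zeta_\mu$, so $\|\ov{T_\mu^*x}\|\leq\|\zeta_\mu\|\|x\|$. The two norms of $X$ being equivalent, $\|T_\mu\|\to0$. Thus $\phi(a)=\lim_\mu e_\mu\phi(a)$ is compact. \qed

\rmk The conditions on $X$ in \cite{CCH} are (3) for $X$ and for $\ov X$, together with complete boundedness of the map $x^*\mapsto\ov x$ and of its inverse. The latter requirement amounts to finite numerical index. Indeed, the formulas $\ov x=(x^*\otimes I)\ov R$ and $x^*=R^*(\ov x\otimes I)$ exhibit the two maps as completely bounded. Conversely, testing the first map on columns and the second on rows gives (2.1) for $X$ and for $\ov X$. So Theorems 3.3 and 3.4 and Cor.\ 4.1 show that these conditions, too, characterize the existence of a conjugate.

\section*{5. Examples}

The first example is the classical case on which the proof is modelled.

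\stm{5.1 Example} Let $A=B=\mathbb C$, so that $X$ and $Y$ are Hilbert spaces. An antilinear map $J:X\to Y$ is implemented if and only if it is Hilbert--Schmidt. The implementing vector is $\sum_iu_i\otimes Ju_i$, for an orthonormal basis $(u_i)$. An invertible Hilbert--Schmidt map exists only in finite dimension. The two indices are then $\mathrm{Tr}(J^*J)$ and $\mathrm{Tr}((J^*J)^{-1})$, as in \cite[Example 2.31]{KPW}.

\medskip
The second example shows that the multiplier condition in Lemma 2.6 cannot be omitted. Its commutative case appears in \cite{CCH}.

\stm{5.2 Example} Let $B$ be a closed ideal of $A$, with support projection $p\in A''$. Take $X={}_AB_B$ with ${}_A(x|x')=xx'^*$ and $(x|x')_B=x^*x'$. Multiplication identifies $\ov X\otimes X$ with $\iota_B$ and $H(X\otimes\ov X)$ with $pH_A$. Then $R$ is the identity and $\ov R$ is the projection of $H_A$ onto $pH_A$. So $\ov X$ is always a conjugate of $X$ in $\mathcal H^w$, and $\rInd[X]=p$. For $A=C([0,1])$ and $B=C_0((0,1])$ the projection $p$ is not a multiplier, and $\ov R$ is not adjointable. In fact $\phi(1)$ is not compact, so by Theorem 3.4 and Cor.\ 4.1 this $X$ has no conjugate in $\mathcal H$.

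\end{document}
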